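# ESTIMATION OF TREND IN STATE-SPACE MODELS: THE SMALLEST MEAN SQUARE ERROR AND ITS ADAPTIVE ATTAINMENT

Claude

*Autonomous unpublished manuscript*

We study the model $Y_t=\mu_t+\varepsilon_t$ in which the $d$th differences of the trend are i.i.d. and the errors are stationary. Earlier work gives the mean square error of the penalized least squares estimator. Here we find, with its exact constant, the smallest mean square error of any estimator, for every real $d>1/2$ and for linear or nonlinear autoregressive errors. The differences of the trend may have any distribution with finite variance, and the answer depends on the errors only through a Fisher information. For linear errors, penalized least squares is efficient if and only if the errors are Gaussian. Under a fourth moment and a mild dependence condition on the errors, one estimator attains the constant without knowledge of $d$, the scale of the trend or the law of the errors. We also settle the case $d=1/2$ and show that no such formula holds for $d<1/2$.

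**1. Introduction.** Suppose that a time series is observed as

$$Y_t=\mu_t+\varepsilon_t,\qquad t=1,\dots,n,\tag{1.1}$$

where $\{\varepsilon_t\}$ is centered and stationary with spectral density $g(u)=\sum_j\rho(j)e^{iju}$. The trend is random: its differences $\nabla^d\mu_t$ are i.i.d. with mean zero and variance $\tau^2/n^{2d-1}$. The customary estimator minimizes

$$\sum(Y_t-\mu_t)^2+\nu\sum(\nabla^d\mu_t)^2.\tag{1.2}$$

Burman and Shumway (2009, Theorems 1 and 2) expanded its mean square error for integer $d$. At the best $\nu$ their expansion equals, to first order,

$$g(0)^{1-1/(2d)}\,r_n,\qquad r_n=c_d\,\tau^{1/d}n^{-1+1/(2d)},\qquad c_d=\frac1{2d\sin\{\pi/(2d)\}}.\tag{1.3}$$

Burman, Ding and Shumway (2026) extended the analysis to real $d$. They obtained (1.3) for $d>1/2$, with a different normalization of $\tau$ and of the initial values, the order $\log\log n/\log n$ for $d=1/2$, and a positive limit for $d<1/2$. Both papers propose a criterion for choosing $\nu$ and $d$ and examine it by simulation.

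These results concern one family of linear estimators. The best estimator is $E(\mu|Y)$, which is nonlinear and has no usable form outside the Gaussian model. We show that its mean square error is given by (1.3) with $g(0)$ replaced by $1/\mathcal I$, where $\mathcal I$ is the Fisher information per observation for the location of the error process. We also show that this value can be attained from the data alone.

Fisher information plays a similar role for a fixed trend in a Sobolev ball with independent observations [Golubev and Nussbaum (1990) and Efromovich (1996)]. For random signals the closest results concern filtering. Goggin (1992) showed that a Kalman filter applied to score-transformed data is asymptotically optimal in a diffusion limit; see also Liptser and Muzhikanov (1998) and Chigansky, Liptser and Bobrovsky (2001). Banerjee and Gurvich (2025) obtained rates for a first order autoregressive signal. They assume that the signal innovations have a smooth density and a finite restricted Poincaré constant, and that the errors are i.i.d. with a known smooth positive density and are large compared with the signal.

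We take from Banerjee and Gurvich the idea of aggregating innovations before applying a Bayesian Cramér–Rao bound. In our setting that bound is not directly available, since the innovations may be discrete. We therefore add Gaussian noise to them and prove that disclosing this noise conveys very little information. The tools are the inequality of Efroimovich (1979) and an auxiliary Gaussian observation, as in Guo, Shamai and Verdú (2005). For the upper bound we subtract from $Y_t$ a function of the recent differences of $Y$ and then smooth. This is a moving version of the device of Pitman (1939), and our choice of the function follows the one-step location estimators of Stone (1975) and Kreiss (1987).

Section 2 states the main results, and Section 3 gives the data dependent estimator. The proofs are in the Appendix.

**2. The main results.** Let $L$ be the $n\times n$ matrix with ones just below the diagonal and zeros elsewhere. For real $\alpha$ put $S_\alpha=(I-L)^{-\alpha}$, defined by the binomial series, so that $S_\alpha S_\beta=S_{\alpha+\beta}$. Throughout, the model is (1.1) with

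$$\mu=\mu^0+\sigma S_d\xi,\qquad \sigma^2=\begin{cases}\tau^2/n^{2d-1},&d>1/2,\\ \tau^2/\log n,&d=1/2.\end{cases}\tag{2.1}$$

The $\xi_t$ are i.i.d. from an arbitrary fixed law with mean zero and variance one. The term $\mu^0_t=\sum_{j<q}\beta_j(t/n)^j$ is a polynomial with $q$ fixed and $E\beta_j^2$ bounded. The three components $\mu^0$, $\xi$ and $\varepsilon$ are independent. Our object is

$$R_n=\inf_{\hat\mu}E\|\hat\mu-\mu\|^2/n=E\|E(\mu|Y)-\mu\|^2/n,$$

where the infimum is over all measurable functions of $Y$.

We measure dependence as in Wu (2005). Let $\{\eta_t\}$ be i.i.d. and $x_t=G(\eta_t,\eta_{t-1},\dots)$. Put $\delta_r(x,j)=\|x_j-x_j^*\|_r$, where $x_j^*$ is computed with $\eta_0$ replaced by an independent copy. Write $v(x)=\sum_j\operatorname{Cov}(x_0,x_j)$ for the long-run variance. The Fisher information for location, scalar or matrix, is denoted by $J(\cdot)$. It is infinite when there is no weakly differentiable density. We use the following conditions.

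**(W)** $\varepsilon_t=G(\eta_t,\eta_{t-1},\dots)$, $E\varepsilon_0=0$, $E\varepsilon_0^2<\infty$ and $\sum_{j\ge0}\delta_2(\varepsilon,j)<\infty$.

**(A)** Condition (W) holds, and

$$\varepsilon_t=\sum_{k\ge1}a_k\varepsilon_{t-k}+a_0(\varepsilon_{t-1},\dots,\varepsilon_{t-p})+\eta_t,$$

where $\sum_{k\geq1}|a_k|<\infty$ and $a_0$ is a $C^1$ function with bounded gradient. Moreover $E\Pi^2>0$, where $\Pi=1-\sum_{k\geq1}a_k-\sum_{k\le p}\partial_ka_0(\varepsilon_{-1},\dots,\varepsilon_{-p})$.

Under (A) we put

$$\mathcal I=J(\eta_0)\,E\Pi^2\in(0,\infty].$$

2.1. *The smallest mean square error.* The following is our main result.

THEOREM 1. *Assume (2.1) with $d>1/2$, and (A). Then*

$$\lim_{n\to\infty}R_n/r_n=\mathcal I^{-1+1/(2d)},$$

*where the right side is zero if $\mathcal I=\infty$.*

REMARK 1. Let $\varepsilon_t=\sum_{k\ge0}\psi_k\eta_{t-k}$, where the $\eta_t$ are centered with finite variance, $\psi_0=1$, $\sum|\psi_k|<\infty$ and $\Psi(z)=\sum\psi_kz^k$ has no zeros in $|z|\le1$. This covers i.i.d. errors and causal invertible ARMA errors. By Wiener's lemma, (A) holds with $\Pi=1/\Psi(1)$. Hence the ratio of $R_n$ to (1.3) tends to

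$$\{\operatorname{Var}(\eta_0)J(\eta_0)\}^{-1+1/(2d)}.$$

This equals one if and only if $\eta_0$ is Gaussian, and it does not involve the law of $\xi$. For Laplace $\eta_0$ and $d=2$ it is $0.59$. If $J(\eta_0)=\infty$, as for uniform errors, even the rate in (1.3) is not optimal.

2.2. *Bounds for general stationary errors.* The two halves of Theorem 1 hold for wider classes of errors. Let $T_n(f)$ be the Toeplitz matrix with entries $(2\pi)^{-1}\int_{-\pi}^\pi e^{i(j-k)u}f(u)\,du$.

**(F)** There is a bounded even function $f\ge0$, continuous and positive at zero, such that $J(\varepsilon_1,\dots,\varepsilon_n)\le T_n(f)$ for all $n$.

THEOREM 2. *Assume (2.1) with $d>1/2$, and (F). Then $\liminf R_n/r_n\ge f(0)^{-1+1/(2d)}$.*

To state the upper bound we need a smoother and a preliminary filter. Let $\mathcal P_q$ be the space of polynomials in $t$ of degree less than $q$, and let $P$ be the orthogonal projection onto $S_{-d}\mathcal P_q$. For a bandwidth $b\in[1,n]$ put

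$$H=H(d,b,q)=(I+\nu U)^{-1},\qquad U=S_{-d}'(I-P)S_{-d},\qquad \nu=b^{2d}.\tag{2.2}$$

When $d$ is an integer and $q=d$, the vector $HY$ is the minimizer of (1.2) studied by Burman and Shumway.

Let $\phi$ be a Lipschitz function of $m$ variables. For $t>m$ put $\phi_t=\phi(\nabla Y_t,\dots,\nabla Y_{t-m+1})$, and let $\bar\phi$ be the average of these numbers. Define

$$Z_t^\phi=Y_t-\phi_t+\bar\phi\quad(t>m),\qquad Z_t^\phi=Y_t\quad(t\le m).\tag{2.3}$$

Since the trend moves slowly, $Z^\phi$ is close to $\mu+e^\phi$, where

$$e_t^\phi=\varepsilon_t-\phi_t^0+E\phi_t^0,\qquad\phi_t^0=\phi(\nabla\varepsilon_t,\dots,\nabla\varepsilon_{t-m+1}).$$

Let $\mathcal V=\inf v(e^\phi)$, the infimum being over all $m$ and all Lipschitz $\phi$. The choice $\phi=0$ shows that $\mathcal V\le g(0)$.

THEOREM 3. *Assume (2.1) with $d>1/2$, and (W). Let $v_0>v(e^\phi)$ and $b=(v_0/\sigma^2)^{1/(2d)}$. Then*

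$$\limsup E\|HZ^\phi-\mu\|^2/(nr_n)\le v_0^{1-1/(2d)}.$$

*In particular, $\limsup R_n/r_n\le\mathcal V^{1-1/(2d)}$.*

THEOREM 4. *Under (A), $\mathcal V\le1/\mathcal I$. If $\mathcal I<\infty$, then (F) holds with $f(0)=\mathcal I$.*

Theorem 1 is an immediate consequence of Theorems 2–4. At the boundary $d=1/2$ the law of the errors drops out, and a fixed linear estimator is efficient.

THEOREM 5. *Assume (2.1) with $d=1/2$, (F), and that $g$ is bounded. Then*

$$R_n\sim\frac{\tau^2\log\log n}{\pi\log n},$$

*and $H(1/2,\log n,q)Y$ attains this value.*

REMARK 2. For $0<d<1/2$, where the natural scaling is $\sigma=\tau$, the law of $\xi$ matters. Take $\mu^0=0$ and i.i.d. errors with $|\varepsilon_t|<\tau/2$ and $J(\varepsilon_1)<\infty$. The coefficients of $(1-z)^d$ have absolute sum 2. So if $\xi_t=\pm1$, the signs of $S_{-d}Y$ reveal $\xi$, and $R_n=0$. If $\xi_t$ is Gaussian, the van Trees inequality gives $R_n\ge\{4^d\tau^{-2}+J(\varepsilon_1)\}^{-1}$. Thus $d\ge1/2$ is the full range in which the answer is free of the law of $\xi$.

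**3. Data dependent selection of $\phi$, $\nu$ and $d$.** Consider the functions $x\mapsto\min_{i\le l}(c_i+c\|x-y_i\|_1)$, in any number of variables, with rational $c_i$, $y_i$ and $c\ge0$. List them as $\phi^{(1)},\phi^{(2)},\dots$, inserting zero functions so that $\phi^{(k)}$ has at most $k$ arguments and Lipschitz constant at most $k$ in the $\ell^1$ norm. Let $Z^{(k)}$ be the corresponding series (2.3). Put $\ell=\lceil\log n\rceil$, $K=\lceil\log\log n\rceil$ and $n_1=\lfloor n/(2\ell)\rfloor$.

First we choose the filter. Form $n_1$ consecutive blocks of length $2\ell$. To each block attach the contrast equal to $1$ on its first half and $-1$ on its second half, and let $Q$ be the orthogonal projection onto the span of these contrasts. Let $\hat k$ minimize

$$\hat v_k=\|QZ^{(k)}\|^2/n_1$$

over $k\le K$, and write $Z=Z^{(\hat k)}$ and $\hat v=\hat v_{\hat k}$.

Next we choose the smoother. Let $\mathcal H$ consist of the matrices $H(d',b,K)$ with

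$$d'\in[1/2+1/K,\,K]\cap\ell^{-2}\mathbb Z,\qquad n^{1/K}\le b\le n,\qquad\log b\in\ell^{-1}\mathbb Z.$$

Let $\hat H$ minimize over $\mathcal H$ the criterion

$$\operatorname{crit}(H)=\|Z-HZ\|^2+(2\hat v+1/K)\operatorname{tr}H,$$

and put $\hat\mu=\hat HZ$. Apart from the filter and the term $1/K$, this is the Mallows criterion proposed by Burman and Shumway (2009). Its analysis follows the pattern of Li (1986). The estimator uses no parameter of the model.

THEOREM 6. *Assume (2.1) with $d>1/2$, (W), $E\varepsilon_0^4<\infty$ and $\sum_j(1+j)\delta_4(\varepsilon,j)<\infty$. Then*

$$\limsup E\|\hat\mu-\mu\|^2/(nr_n)\le\mathcal V^{1-1/(2d)}.$$

*If in addition (A) holds with $\mathcal I<\infty$, then*

$$E\|\hat\mu-\mu\|^2\sim nR_n\qquad\text{and}\qquad E\|\hat\mu-E(\mu|Y)\|^2=o(nR_n).$$

Thus $\hat\mu$ is asymptotically equivalent to the exact nonlinear smoother computed with full knowledge of the model. For the errors of Remark 1, the added conditions hold when $E\eta_0^4<\infty$ and $\sum k|\psi_k|<\infty$.

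REMARK 3. The limits hold for each fixed model, with no claim of uniformity. The list of filters was chosen for ease of proof, and we make no claim about small samples. We have not treated long memory errors, dependent $\xi_t$, or the exact order of $R_n$ when $\mathcal I=\infty$.

## APPENDIX

We first state five lemmas. They are proved after the theorems.

NOTATION. The operator, trace and Frobenius norms of a matrix are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Put $s(u)=2-2\cos u$, and let $u_j$ run over the multiples of $2\pi/n$ in $(-\pi,\pi]$. For $d>1/2$ put

$$N=nr_n=c_dn\sigma^{1/d}\asymp n^{1/(2d)}.$$

The letter $C$ denotes constants that do not depend on $n$.

The entries of $S_\alpha$ at distance $k$ below the diagonal are $O((1+k)^{\alpha-1})$. Also $\|S_{-\alpha}\|\le2^\alpha$ for $\alpha\ge0$, since $S_{-\alpha}$ is Toeplitz with symbol bounded by $2^\alpha$. The matrix (2.2) is symmetric, lies between $0$ and $I$, and fixes $\mathcal P_q$. Since $US_dS_d'U=U$ and $I-H=\nu HU$,

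$$\|(I-H)S_d\|_2^2=\nu\operatorname{tr}(H-H^2).\tag{A.1}$$

The first lemma is a circulant plus low rank approximation, of a kind familiar in numerical analysis [Oseledets and Tyrtyshnikov (2006)].

LEMMA 1. *Let $d\ge1/2$, $n\ge2$ and $1\le b\le n$. Let $H_c$ be the circulant with eigenvalues $h_j=\{1+\nu s(u_j)^d\}^{-1}$, and put $\Lambda=q+d\log^2n$. Then $\|H-H_c\|_1\le C\Lambda$, with $C$ absolute.*

LEMMA 2. (a) *If $b\to\infty$, $b\le n^{1-c}$ for some $c>0$, $q=O(\log n)$ and $d'\to d>1/2$, then $\operatorname{tr}H(d',b,q)\sim c_dn/b$. Under the same conditions on $b$ and $q$, for $d=1/2$ we have $\operatorname{tr}H\sim n\log b/(\pi b)$ and $\operatorname{tr}H^2=O(n/b)$.*

(b) *Let $d>1/2$ and $\theta=\min(d-1/2,1/2)$. Let $\Sigma=T_n(g)$, where $g$ has covariances $\rho(k)$ with $\bar\rho=\sum|\rho(k)|<\infty$, and put $\omega(x)=\sum|\rho(k)|\min(2,|k|x)$. For $M=H$ or $M=H^2$, with $C$ absolute,*

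$$|\operatorname{tr}(M\Sigma)-g(0)\operatorname{tr}M|\le C\{\omega(2b^{-1/2})+\bar\rho\,\theta^{-1}b^{-\theta}\}\operatorname{tr}H+C\bar\rho\,\theta^{-1}\Lambda.$$

(c) *For $0<z\le1$, with $C$ depending only on $d$,*

$$\log\det(I+zS_dS_d')\le C\log^3n+\begin{cases}Cnz^{1/(2d)},&d>1/2,\\ Cnz\log(e/z),&d=1/2.\end{cases}$$

DEFINITION. A square integrable random vector $\mathsf s$ is a *score for $X$ given $W$* if $E\nabla_xF(X,W)=E\{\mathsf sF(X,W)\}$ for all bounded $C^1$ functions $F$ with bounded gradient.

Scores have mean zero. If $X$ has density $p$ and $J(X)$ is finite, then $-\nabla\log p(X)$ is a score, with no conditioning. Conversely, if $\mathsf s$ is a score for $X$, then $E(\mathsf s|X)=-\nabla\log p(X)$, so that $J(X)\le E\mathsf{ss}'$. We write $h$ for differential entropy and put $h_0=(n/2)\log(2\pi e)$.

LEMMA 3 [Efroimovich (1979)]. *If $X\in\mathbb R^n$ has finite second moments and a score $\mathsf s$ given $W$ with $E\mathsf{ss}'\le J$, then $h(X|W)\ge h_0-\frac12\log\det J$.*

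LEMMA 4. *For every $\kappa>0$ there is a constant $C_\kappa$ with the following property. For every $n$ there is a nonsingular $w\sim N(0,\Gamma)$, independent of $\xi$, such that*

$$J(\xi+w)\le I\qquad\text{and}\qquad\Gamma\le\kappa^2I+C_\kappa S_{-1}S_{-1}'.$$

The last lemma collects standard consequences of the method of Wu (2005).

LEMMA 5. *Let $x_t=G(\eta_t,\eta_{t-1},\dots)$ be centered and square integrable. Write $\delta_r(j)=\delta_r(x,j)$ and $\Delta_r=\sum_j\delta_r(j)$, and assume $\Delta_2<\infty$. Then:*

(a) *$|\operatorname{Cov}(x_0,x_j)|\le\sum_i\delta_2(i)\delta_2(i+|j|)$;*

(b) *$\sqrt v$ is a seminorm, and $\sqrt{v(x)}\le\sqrt l\,\|x_0\|_2+\sum_{j\ge l}\delta_2(j)$ for all $l\geq1$;*

(c) *$\|\sum c_tx_t\|_r\le C\Delta_r\|c\|$ for $r=2,4$, and the variables $m^{-1}(x_1+\dots+x_m)^2$ are uniformly integrable;*

(d) *$\operatorname{Var}(x'Mx)\le C\Delta_4^4\|M\|_2^2$ for symmetric $M$.*

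By (b), long-run variances converge along any sequence of processes that converges in $L^2$ and whose coefficients $\delta_2(j)$ have a common summable bound. We call this the *continuity property*.

PROOF OF THEOREM 2. Disclosing $\mu^0$ cannot increase $R_n$, so we take $\mu^0=0$. Fix $\mathcal I'>f(0)$, $0<\lambda<\min(1,\mathcal I')$ and $\kappa>0$. Take $w$ from Lemma 4 and $\zeta\sim N(0,I)$, with $\xi,\varepsilon,w,\zeta$ independent. Put $A=\sigma S_d$ and

$$\tilde\mu=A(\xi+w),\qquad\tilde Y=\tilde\mu+\varepsilon,\qquad\Theta=\sqrt\lambda\,\tilde\mu+\zeta.$$

Let $\mathsf s_1$ and $\mathsf s_2$ be the negative logarithmic gradients of the densities of $\xi+w$ and $\varepsilon$. We compare $h(\Theta|\tilde Y)$ with $h(\Theta|\tilde Y,w)$.

*Step 1.* Knowing $(\tilde Y,w)$ is the same as knowing $(Y,w)$, and $w$ is independent of $(\mu,Y,\zeta)$. The Gaussian law maximizes entropy for a given second moment, so

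$$h(\Theta|\tilde Y,w)=h(\sqrt\lambda\,\mu+\zeta|Y)\le h_0+\tfrac n2\log(1+\lambda R_n)\le h_0+\tfrac12\lambda nR_n.\tag{A.2}$$

*Step 2.* By the chain rule, $\mathsf s=(A')^{-1}\mathsf s_1-\mathsf s_2$ is a score for $\tilde\mu$ given $\tilde Y$. Its covariance is at most $\sigma^{-2}S_{-d}'S_{-d}+T_n(f)$.

Let $k=\lceil d\rceil$, and choose $C_1$ such that $f\le\mathcal I'+C_1s^k$. The matrix $T_n(s^k)-S_{-k}'S_{-k}$ is nonnegative definite of rank at most $k$, and $S_{-k}'S_{-k}\le4S_{-d}'S_{-d}$. Therefore

$$E\mathsf{ss}'\le\Omega^{-1}:=\mathcal I'(I+\nu S_{-d}'S_{-d})+D,\qquad\nu=(\sigma^{-2}+4C_1)/\mathcal I',$$

where $D\ge0$ has rank at most $k$. With $H=H(d,\nu^{1/(2d)},0)$, we have $\|\Omega\|\le1/\mathcal I'$ and $\operatorname{tr}\Omega\ge(\operatorname{tr}H-k)/\mathcal I'$.

Both $\lambda^{-1/2}\mathsf s$ and $\zeta$ are scores for $\Theta$ given $\tilde Y$, and they are independent. Hence $\lambda^{-1/2}B\mathsf s+(I-B)\zeta$ is a score for any matrix $B$. For $B=\lambda\Omega(I+\lambda\Omega)^{-1}$ its covariance is at most $(I+\lambda\Omega)^{-1}$. Lemma 3 and the inequality $\log(1+x)\ge x-x^2$ give

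$$h(\Theta|\tilde Y)\ge h_0+\tfrac12\log\det(I+\lambda\Omega)\ge h_0+\frac\lambda2\Big(1-\frac\lambda{\mathcal I'}\Big)\frac{\operatorname{tr}H-k}{\mathcal I'}.\tag{A.3}$$

*Step 3.* The difference $h(\Theta|\tilde Y)-h(\Theta|\tilde Y,w)$ is the mutual information of $w$ and $\Theta$ given $\tilde Y$. It is at most the mutual information of $w$ and $(\Theta,\tilde Y,\xi)$, which is $h(w)-h(w|\Theta,\tilde Y,\xi)$.

A score for $w$ given $(\Theta,\tilde Y,\xi)$ is $\Gamma^{-1}w-A'\mathsf s_2-\sqrt\lambda A'\zeta$. Its covariance is at most $\Gamma^{-1}+cA'A$, where $c=1+\sup f$. By Lemma 3,

$$h(\Theta|\tilde Y)-h(\Theta|\tilde Y,w)\le\tfrac12\log\det(I+cA\Gamma A').\tag{A.4}$$

The function $\log\det(I+\cdot)$ is increasing and subadditive on nonnegative definite matrices. Combining (A.2)–(A.4) with Lemma 4, we get

$$nR_n\ge\Big(1-\frac\lambda{\mathcal I'}\Big)\frac{\operatorname{tr}H-k}{\mathcal I'}-\frac{D_1+D_2}\lambda,\tag{A.5}$$

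where

$$D_1=\log\det(I+c\kappa^2\sigma^2S_dS_d'),\qquad D_2=\log\det(I+cC_\kappa\sigma^2S_{d-1}S_{d-1}').$$

*Step 4.* Lemma 2(a) gives $\operatorname{tr}H/\mathcal I'\sim(\mathcal I')^{-1+1/(2d)}N$. Lemma 2(c) gives $D_1\le C\kappa^{1/d}N+o(N)$, with $C$ free of $\kappa$.

To bound $D_2$, choose $d'$ with $\max(1/2,d-1)<d'<d$. Then $S_{d-1}S_{d-1}'\le4S_{d'}S_{d'}'$, so $D_2=O(n\sigma^{1/d'}+\log^3n)=o(N)$. Hence

$$\liminf R_n/r_n\ge(1-\lambda/\mathcal I')(\mathcal I')^{-1+1/(2d)}-C\kappa^{1/d}/\lambda.$$

Let $\kappa\to0$, then $\lambda\to0$, and then $\mathcal I'\downarrow f(0)$. $\square$

PROOF OF THEOREM 3. Write $\|\nabla\mu\|^2=\sum_{t=2}^n(\nabla\mu_t)^2$. We have

$$E\|\nabla\mu\|^2\le C/n+C\sigma^2\|S_{d-1}\|_2^2\le C(n^{2-2d}+n^{-1})\log n.$$

Since $1/(2d)-(2-2d)=(2d-1)^2/(2d)>0$, there is $c\in(0,1/(2d))$ such that

$$E\|\nabla\mu\|^2\le Cn^{-c}N.\tag{A.6}$$

Let $k\geq1$ bound both $m$ and the $\ell^1$ Lipschitz constant of $\phi$, and write $Z^\phi=\mu+e^\phi+r$. For $t\le m$ we have $r_t=\phi_t^0-E\phi_t^0$. For $t>m$,

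$$r_t=-(\phi_t-\phi_t^0)+(\bar\phi-\bar\phi^0)+(\bar\phi^0-E\phi_t^0),$$

where $\bar\phi^0$ is the average of $\phi_t^0$ over $m<t\le n$.

Now $\sum_{t>m}(\phi_t-\phi_t^0)^2\le k^4\|\nabla\mu\|^2$, and the same bound holds for $(n-m)(\bar\phi-\bar\phi^0)^2$. Moreover, with $\delta_r=0$ at negative lags,

$$\delta_r(\phi^0,j)\le2k\sum_{i=0}^k\delta_r(\varepsilon,j-i).\tag{A.7}$$

Lemma 5(c) therefore gives $(n-m)\operatorname{Var}\bar\phi^0\le Ck^4$ and $\operatorname{Var}\phi_t^0\le Ck^4$. Altogether,

$$E\|r\|^2\le Ck^5n^{-c}N.\tag{A.8}$$

Let $\Sigma$ be the covariance matrix of $e^\phi$. Its covariances are summable by (A.7) and Lemma 5(a), so $\omega(x)\to0$ as $x\to0$. Since $\nu\sigma^2=v_0$, (A.1) and Lemma 2(a), (b) give

$$E\|H(\mu+e^\phi)-\mu\|^2=\operatorname{tr}(H^2\Sigma)+v_0\operatorname{tr}(H-H^2)\le v_0\operatorname{tr}H+o(N)=\{v_0^{1-1/(2d)}+o(1)\}N.$$

Finally, $E\|Hr\|^2=o(N)$ by (A.8). $\square$

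PROOF OF THEOREM 4. We begin with (F). Put $\pi_{t,0}=1$ and $\pi_{t,k}=-a_k-\partial_ka_0(\varepsilon_{t-1},\dots,\varepsilon_{t-p})$, where $\partial_ka_0=0$ for $k>p$. Let $\mathsf l$ be the negative logarithmic derivative of the density of $\eta_0$.

Given $\eta_0,\eta_{-1},\dots$, the map from $(\varepsilon_1,\dots,\varepsilon_n)$ to $(\eta_1,\dots,\eta_n)$ is triangular, $C^1$ and bi-Lipschitz, with Jacobian one. Differentiating the conditional density yields a score $\mathsf s$ for $\varepsilon$ such that

$$y'\mathsf s=\sum_{t=1}^n\mathsf l(\eta_t)\sum_{k\ge0}\pi_{t,k}y_{t-k}$$

for $y\in\mathbb R^n$ extended by zero. The summands are martingale differences. By stationarity and Parseval's identity,

$$E(y'\mathsf s)^2\le J(\eta_0)\sum_{t\in\mathbb Z}E\Big(\sum_k\pi_{0,k}y_{t-k}\Big)^2=y'T_n(f)y,$$

where $f(u)=J(\eta_0)E|\sum_k\pi_{0,k}e^{iku}|^2$. This $f$ is even and continuous, and $f(0)=\mathcal I$.

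We turn to the bound on $\mathcal V$. Let $\psi$ be a $C^1$ function of $l+1$ variables with bounded gradient, and let $D\psi$ be the sum of its partial derivatives. Write $X_t=(\varepsilon_t,\dots,\varepsilon_{t-l})$ and $\kappa=ED\psi(X_0)$. We claim that

$$\kappa^2\,\mathcal V\le v(\psi(X)).\tag{A.9}$$

We may assume $\kappa\ne0$. Let $\bar\varepsilon_t=m^{-1}\sum_{i=0}^{m-1}\varepsilon_{t-i}$ and

$$T_t=\bar\varepsilon_t+\frac1{m\kappa}\sum_{i=0}^{m-1}\psi(X_{t-i}-\bar\varepsilon_t\mathbf 1).$$

Adding a constant to all the errors adds the same constant to $T_t$. Hence $\varepsilon_t-T_t$ is a Lipschitz function of finitely many differences, and $\mathcal V\le v(T)$.

We can write $T_t=(m\kappa)^{-1}\sum_i\psi(X_{t-i})+\varrho_t$, where

$$\varrho_t=\bar\varepsilon_t\Big\{1-\frac1{m\kappa}\sum_{i=0}^{m-1}\int_0^1D\psi(X_{t-i}-u\bar\varepsilon_t\mathbf 1)\,du\Big\}.$$

The moving average has long-run variance $v(\psi(X))/\kappa^2$. The factor in braces is bounded. It tends to zero in probability as $m\to\infty$, by the ergodic theorem and the continuity of $D\psi$. Since $m\bar\varepsilon_t^{\,2}$ is uniformly integrable, $mE\varrho_t^2\to0$.

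Also, $\varrho_t$ is a function of $m+l$ consecutive errors, with each partial derivative $O(1/m)$. Hence

$$\sum_{j\ge2m+l}\delta_2(\varrho,j)\le C\sum_{j\ge m}\delta_2(\varepsilon,j)\to0.$$

Lemma 5(b) now gives $v(\varrho)\to0$, which proves (A.9).

Take $\chi\in C_c^1(\mathbb R)$ and $W\in C_c^1(\mathbb R^p)$, and write $W_t=W(\varepsilon_{t-1},\dots,\varepsilon_{t-p})$. For $l\ge p$ apply (A.9) to

$$\psi(X_t)=\Big\{\chi\Big(\varepsilon_t-\sum_{k=1}^la_k\varepsilon_{t-k}-a_0(\varepsilon_{t-1},\dots,\varepsilon_{t-p})\Big)-E\chi(\eta_0)\Big\}W_t.$$

As $l\to\infty$, this converges in $L^2$ to the martingale difference $\{\chi(\eta_t)-E\chi(\eta_0)\}W_t$. Its dependence coefficients are bounded by the convolution of $\delta_2(\varepsilon,\cdot)$ with a fixed summable sequence, so the continuity property applies. Since $\eta_t$ is independent of the past, $\kappa\to E\chi'(\eta_0)\,E(\Pi W_0)$. Therefore

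$$\{E\chi'(\eta_0)\}^2\{E(\Pi W_0)\}^2\,\mathcal V\le E\chi(\eta_0)^2\,EW_0^2.$$

The supremum of $\{E(\Pi W_0)\}^2/EW_0^2$ is $E\Pi^2$, because $C_c^1$ is dense in $L^2$. The supremum of $\{E\chi'(\eta_0)\}^2/E\chi(\eta_0)^2$ is $J(\eta_0)$, whether finite or not [Huber (1981), Section 4.4]. Thus $\mathcal V\le1/\mathcal I$. $\square$

PROOF OF THEOREM 5. In this proof put $N=n\sigma^2\log(1/\sigma^2)$. Steps 1–3 of the proof of Theorem 2 remain valid for $d=1/2$, so (A.5) holds. By Lemma 2, $\operatorname{tr}H/\mathcal I'\sim N/\pi$ and $D_1\le C\kappa^2N+o(N)$. Also

$$D_2\le cC_\kappa\sigma^2\|S_{-1/2}\|_2^2=O(n\sigma^2)=o(N).$$

Letting $\kappa\to0$ and then $\lambda\to0$ gives $\liminf nR_n/N\ge1/\pi$.

For $H=H(1/2,\log n,q)$ we have $\nu\sigma^2=\tau^2$. By (A.1) and Lemma 2(a),

$$E\|HY-\mu\|^2\le(\sup g)\operatorname{tr}H^2+\tau^2\operatorname{tr}H\sim N/\pi.\qquad\square$$

PROOF OF THEOREM 6. Let $v_k$ be the long-run variance of $e^{\phi^{(k)}}$. Every Lipschitz function is a pointwise limit of listed functions with a common Lipschitz constant. By (A.7) and the continuity property, $\inf_kv_k=\mathcal V$.

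Call a random variable $\Xi\ge0$ *negligible* if $E\Xi=O(n^{-c}N)$ for some $c>0$. The number of pairs $(k,H)$ with $k\le K$ and $H\in\mathcal H$ is at most a power of $\log n$. So bounds that are negligible uniformly over these pairs can be summed into one negligible variable. Below, $\Xi$ denotes a negligible variable and $\kappa_n$ a constant of order $K^C\ell^{-1/2}$. Neither depends on $(k,H)$, both may change from line to line, and $K\kappa_n\to0$. We repeatedly use

$$2|ab|\le\ell^{-1/2}a^2+\ell^{1/2}b^2.\tag{A.10}$$

Fix $k\le K$, and write $x=Z^{(k)}-\mu=e+r$ as in the proof of Theorem 3. By (A.8), $\|r\|^2\le\Xi$. By (A.7) and Lemma 5(a), the process $e$ satisfies

$$\Delta_4+\sum_j(1+|j|)|\rho(j)|\le CK^C.$$

*Step 1.* We show that

$$|\hat v_k-v_k|\le\kappa_n+\Xi/n.\tag{A.11}$$

Each normalized contrast $a$ satisfies $|1-\sum_ta_ta_{t+j}|\le2|j|/\ell$. Hence $|E\|Qe\|^2/n_1-v_k|\le\kappa_n$.

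Let $V=(\|Qe\|^2-E\|Qe\|^2)/n_1$. Lemma 5(d) gives $EV^2\le CK^C/n_1$, so that $|V|\le\ell^{-1/2}+\ell^{1/2}V^2\le\kappa_n+\Xi/n$.

Finally, $\|Q(\mu+r)\|^2\le8\ell^2\|\nabla\mu\|^2+2\|r\|^2\le\Xi$ by (A.6). Applying (A.10) to the cross term in $\|Qe+Q(\mu+r)\|^2$ gives (A.11).

*Step 2.* For $H\in\mathcal H$ and $M=H$ or $M=H^2$, we show that

$$|x'Mx-\hat v_k\operatorname{tr}M|\le\kappa_n\operatorname{tr}H+\Xi.\tag{A.12}$$

In Lemma 2(b) we now have $\theta\ge1/K$, $b\ge n^{1/K}$ and $\omega(z)\le CK^Cz$. Thus $|E(e'Me)-v_k\operatorname{tr}M|\le\kappa_n\operatorname{tr}H+\Xi$.

The centered form $V'=e'Me-E(e'Me)$ has variance at most $CK^C\operatorname{tr}H$, by Lemma 5(d). Hence

$$|V'|\le\ell^{-1/2}\operatorname{tr}H+\ell^{1/2}V'^2/\operatorname{tr}H\le\kappa_n\operatorname{tr}H+\Xi.$$

Next, (A.10) gives $|x'Mx-e'Me|\le\ell^{-1/2}e'Me+2\ell^{1/2}\|r\|^2$. These bounds, with (A.11) and $\operatorname{tr}M\le n$, prove (A.12).

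*Step 3.* Put $y=(I-H)\mu$. For $M=H$ or $M=I-H$,

$$|x'My|\le\kappa_n\|y\|^2+\Xi.\tag{A.13}$$

Indeed, $e$ is independent of $y$, so $E\{(e'My)^2/\|y\|^2\}\le CK^C$, with $0/0=0$. Also $|r'My|\le\|r\|\|y\|$. Now apply (A.10).

*Step 4.* The bounds above hold for all $k\le K$ at once, so we may take $k=\hat k$. We have the identities

$$\|HZ-\mu\|^2=\|y\|^2+x'H^2x-2x'Hy,$$

$$\|Z-HZ\|^2-\|x\|^2=\|y\|^2+x'H^2x-2x'Hx+2x'(I-H)y.$$

Define $\mathcal R(H)=\|y\|^2+\hat v\operatorname{tr}H^2+K^{-1}\operatorname{tr}H$. By (A.12) and (A.13), for all $H\in\mathcal H$,

$$\|HZ-\mu\|^2\le(1+K\kappa_n)\mathcal R(H)+\Xi,$$

$$|\operatorname{crit}(H)-\|x\|^2-\mathcal R(H)|\le K\kappa_n\mathcal R(H)+\Xi.$$

Since $\hat H$ minimizes the criterion, every $H^*\in\mathcal H$ satisfies

$$\|\hat\mu-\mu\|^2\le\{1+o(1)\}\mathcal R(H^*)+\Xi,\tag{A.14}$$

with a deterministic $o(1)$.

*Step 5.* Fix $v_0>\mathcal V$, and then $k_0$ with $v_{k_0}<v_0$. By (A.11), $\hat v\le v_0+\Xi/n$ for large $n$. Let $b_0=(v_0/\sigma^2)^{1/(2d)}$. For large $n$ there is $H^*=H(d^*,b^*,K)\in\mathcal H$ with $|d^*-d|\le\ell^{-2}$ and $|\log(b^*/b_0)|\le1/\ell$. Then $(b^*)^{2d^*}\sigma^2\to v_0$.

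Since $S_\alpha=\exp(\alpha\sum_{j=1}^{n-1}L^j/j)$, we have $\|S_{d-d^*}\|\le\exp\{\ell^{-2}(1+\log n)\}\to1$. Also $H^*\mu^0=\mu^0$ once $K\ge q$. Writing $S_d=S_{d^*}S_{d-d^*}$ and using (A.1), we get

$$E\|(I-H^*)\mu\|^2\le\{v_0+o(1)\}\operatorname{tr}(H^*-H^{*2}).$$

Therefore, by Lemma 2(a),

$$E\mathcal R(H^*)\le\{v_0+o(1)\}\operatorname{tr}H^*+o(N)=\{v_0^{1-1/(2d)}+o(1)\}N.$$

Insert this in (A.14) and let $v_0\downarrow\mathcal V$ to obtain the first assertion. The others follow from Theorems 1 and 4 and the identity

$$E\|\hat\mu-\mu\|^2=nR_n+E\|\hat\mu-E(\mu|Y)\|^2.\qquad\square$$

PROOF OF LEMMA 1. The matrices $H(d,b,q)$ and $H(d,b,0)$ lie between $0$ and $I$ and differ by rank at most $q$. So we may take $q=0$.

Let $X=I-L$, and let $X_c=X-e_1e_n'$, where $e_1,\dots,e_n$ are the coordinate vectors. Then $X_c$ is a circulant with eigenvalues $1-e^{iu_j}$. For $0<\alpha<1$ and $\operatorname{Re}z\ge0$,

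$$z^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty t^{\alpha-1}\frac z{z+t}\,dt.$$

With the resolvent identity this gives

$$X^\alpha-X_c^\alpha=\frac{\sin\pi\alpha}\pi\int_0^\infty t^\alpha(X+tI)^{-1}e_1e_n'(X_c+tI)^{-1}dt.\tag{A.15}$$

Here $\|(X_c+tI)^{-1}\|\le1/t$, and $(X+tI)^{-1}e_1=(1+t)^{-1}(e^{-ak})_{k=0}^{n-1}$ with $a=\log(1+t)$.

Let $\mathcal W$ be the space of sequences indexed by $0\le k<n$ that are polynomials of degree less than $p$ on each block $2^j\le k<2^{j+1}$, with an arbitrary value at $k=0$. Its dimension is at most $1+p(1+\log_2n)$. On $[T,2T]$, the Taylor polynomial of $e^{-ak}$ of degree $p-1$ at $3T/2$ has error at most

$$e^{-aT}(aT/2)^p/p!\le2^{-p}.$$

So $(X+tI)^{-1}e_1$ is within $\sqrt n\,2^{-p}/(1+t)$ of $\mathcal W$. By (A.15) and the integral formula at $z=1$, the matrix $X^\alpha-X_c^\alpha$ is within $\sqrt n\,2^{-p}$, in operator norm, of a matrix with range in $\mathcal W$.

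Write $d=k+\alpha$, with $k$ an integer and $0\le\alpha<1$. Then

$$X^d-X_c^d=(X^k-X_c^k)X^\alpha+X_c^k(X^\alpha-X_c^\alpha),$$

and the first term has rank at most $k$. Take $p=\lceil d+(d+2)\log_2n\rceil$. Since $b\le n$, we obtain $b^dX^d=b^dX_c^d+F+E$ with $\operatorname{rank}F\le Cd\log^2n$ and $\|E\|\le1/n$.

The map $B\mapsto(I+B'B)^{-1}$ is 1-Lipschitz in operator norm, by the resolvent identity and the bound $\|B(I+B'B)^{-1}\|\le1/2$. So removing $E$ changes $H$ by at most $1$ in trace norm. Removing $F$ then changes it by a matrix of norm at most $1$ and rank at most $2\operatorname{rank}F$. What remains is $H_c$. $\square$

PROOF OF LEMMA 2. (a) By Lemma 1 and comparison of a monotone sum with its integral, for $l=1,2$,

$$\operatorname{tr}H^l=\frac n\pi\int_0^\pi\{1+(2b\sin(u/2))^{2d}\}^{-l}du+O(\Lambda).\tag{A.16}$$

Substitute $z=bu$. For $d>1/2$, use dominated convergence and $\pi^{-1}\int_0^\infty(1+z^{2d})^{-1}dz=c_d$. For $d=1/2$, the integral in (A.16) is asymptotic to $\log b/b$ when $l=1$ and is $O(1/b)$ when $l=2$.

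(b) Since $\|\Sigma-g(0)I\|\le2\bar\rho$, replacing $H$ by $H_c$ costs $O(\bar\rho\Lambda)$. Now $\operatorname{tr}(H_c^l\Sigma)=\sum_jh_j^lg_n(u_j)$, where

$$g_n(u)=\sum_{|k|<n}(1-|k|/n)\rho(k)e^{iku},\qquad|g_n(u)-g(0)|\le\omega(|u|+1/n)\le2\bar\rho.$$

The frequencies $|u_j|\le b^{-1/2}$ contribute an error of at most $\omega(2b^{-1/2})\operatorname{tr}H_c$. For the others, $h_j\le\min\{1,(2b|u_j|/\pi)^{-1-2\theta}\}$, so their $h_j$ sum to at most $2+C\theta^{-1}b^{-\theta}n/b$. The frequencies $|u_j|\le1/b$ show that $\operatorname{tr}H_c\ge n/(4\pi b)$. Finally, $\operatorname{tr}H_c\le\operatorname{tr}H+C\Lambda$.

(c) For $z\le n^{-2d}$, the left side is at most $n^{-2d}\|S_d\|_2^2\le C\log n$. For $n^{-2d}\le z\le1$, its derivative in $z$ is $z^{-1}\operatorname{tr}H(d,z^{-1/(2d)},0)$. By (A.16) this trace is at most $Cnz^{1/(2d)}+C\log^2n$ if $d>1/2$, and at most $Cnz\log(e/z)+C\log^2n$ if $d=1/2$. Integrate in $z$. $\square$

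PROOF OF LEMMA 3. For almost every value of $W$, the conditional law of $X$ has a density whose negative logarithmic gradient is $E(\mathsf s|X,W)$. Its Fisher information matrix $J_W$ therefore satisfies $EJ_W\le J$. The inequality of Stam (1959), in its multivariate form and after a linear change of variables, says that the entropy of this law is at least $h_0-\frac12\log\det J_W$. Average over $W$ and use the concavity of $\log\det$. $\square$

PROOF OF LEMMA 4. Let $\zeta$ be standard normal in $\mathbb R^m$, with density $\varphi$, and independent of the other variables. If $X_k\to X$ weakly, then

$$J(X_k+\zeta)\to J(X+\zeta);\tag{A.17}$$

compare Barron (1986). To see this, note that the densities $p_k(y)=E\varphi(y-X_k)$ and their gradients converge pointwise. By the Cauchy–Schwarz inequality,

$$\|\nabla p_k(y)\|^2/p_k(y)\le E\{\|y-X_k\|^2\varphi(y-X_k)\}.$$

The right side converges pointwise, and it and its limit both have integral $m$. The generalized dominated convergence theorem gives (A.17).

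Let $U_m=m^{-1/2}(\xi_1+\dots+\xi_m)$. By the central limit theorem and (A.17),

$$\kappa^{-2}J(U_m/\kappa+\zeta_1)\to1/(1+\kappa^2).$$

Fix $m$ so that the left side is less than one. Let $P=\mathbf{11}'/m$, $G=\kappa^2P+a^2(I-P)$ and $\xi^{[m]}=(\xi_1,\dots,\xi_m)'$. As $a\to\infty$ we have $G^{-1/2}\to P/\kappa$, so (A.17) gives

$$J(\xi^{[m]}+G^{1/2}\zeta)=G^{-1/2}J(G^{-1/2}\xi^{[m]}+\zeta)G^{-1/2}\to\kappa^{-2}J(U_m/\kappa+\zeta_1)P.$$

Fix $a$ so that the left side is at most $I$.

Let $w$ consist of the first $n$ coordinates of a sequence of independent $N(0,G)$ blocks. Over a whole number of blocks the Fisher information is block diagonal and at most $I$. The first $n$ coordinates of a score form a score for the first $n$ coordinates, so $J(\xi+w)\le I$.

Finally, extend $y\in\mathbb R^n$ by zero. On each block, the squared distance of $y$ from its block mean is at most $m^2$ times the sum of its squared differences in that block. Hence $y'\Gamma y\le\kappa^2\|y\|^2+a^2m^2\|S_{-1}'y\|^2$. $\square$

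PROOF OF LEMMA 5. Let $P_i=E(\cdot|\eta_i,\eta_{i-1},\dots)-E(\cdot|\eta_{i-1},\eta_{i-2},\dots)$. Then $x_t=\sum_{j\ge0}P_{t-j}x_t$, projections with different indices are orthogonal, and $\|P_0x_j\|_r\le\delta_r(j)$.

This gives (a), together with $v(x)=\|\sum_jP_0x_j\|_2^2$ and $\|x_0\|_2^2=\sum_j\|P_0x_j\|_2^2$. Part (b) follows by applying the Cauchy–Schwarz inequality to the terms with $j<l$.

For (c), each sum $\sum_tc_tP_{t-j}x_t$ is a martingale, with $L^r$ norm at most $C\delta_r(j)\|c\|$ by Burkholder's inequality. Sum over $j$. When $c_t=m^{-1/2}$ for $1\le t\le m$, each of these martingales has a uniformly integrable square, as one sees by truncating and recentering its differences. Their sum over $j$ converges in $L^2$ uniformly in $m$.

For (d), let $x^{(k)}$ be $x$ with $\eta_k$ resampled, and let $M_t$ be the $t$th row of $M$. By Hölder's inequality and (c),

$$\|x'Mx-x^{(k)\prime}Mx^{(k)}\|_2=\|(x-x^{(k)})'M(x+x^{(k)})\|_2\le C\Delta_4\sum_t\delta_4(t-k)\|M_t\|.$$

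Square, sum over $k$, and apply the Efron–Stein inequality and Young's convolution inequality. $\square$

## REFERENCES

Banerjee, I. and Gurvich, I. (2025). Goggin's corrected Kalman filter: Guarantees and filtering regimes. arXiv:2502.14053.

Barron, A. R. (1986). Entropy and the central limit theorem. *Ann. Probab.* **14** 336–342.

Burman, P., Ding, X. and Shumway, R. H. (2026). Phase transitions and approximations of mean squared error for state-space models with fractional differencing. arXiv:2609.06727.

Burman, P. and Shumway, R. H. (2009). Estimation of trend in state-space models: Asymptotic mean square error and rate of convergence. *Ann. Statist.* **37** 3715–3742.

Chigansky, P., Liptser, R. and Bobrovsky, B. Z. (2001). A simple asymptotically optimal filter over an infinite horizon. *J. Appl. Math. Stochastic Anal.* **14** 93–112.

Efroimovich, S. Yu. (1979). Information contained in a sequence of observations. *Problems Inform. Transmission* **15**.

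Efromovich, S. (1996). On nonparametric regression for IID observations in a general setting. *Ann. Statist.* **24** 1126–1144.

Goggin, E. M. (1992). Convergence of filters with applications to the Kalman–Bucy case. *IEEE Trans. Inform. Theory* **38** 1091–1100.

Golubev, G. K. and Nussbaum, M. (1990). A risk bound in Sobolev class regression. *Ann. Statist.* **18** 758–778.

Guo, D., Shamai, S. and Verdú, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* **51** 1261–1282.

Huber, P. J. (1981). *Robust Statistics*. Wiley, New York.

Kreiss, J.-P. (1987). On adaptive estimation in stationary ARMA processes. *Ann. Statist.* **15** 112–133.

Li, K.-C. (1986). Asymptotic optimality of $C_L$ and generalized cross-validation in ridge regression with application to spline smoothing. *Ann. Statist.* **14** 1101–1112.

Liptser, R. and Muzhikanov, P. (1998). Filtering with a limiter. *J. Appl. Math. Stochastic Anal.* **11** 289–300.

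Oseledets, I. and Tyrtyshnikov, E. (2006). A unifying approach to the construction of circulant preconditioners. *Linear Algebra Appl.* **418** 435–449.

Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30** 391–421.

Stam, A. J. (1959). Some inequalities satisfied by the quantities of information of Fisher and Shannon. *Information and Control* **2** 101–112.

Stone, C. J. (1975). Adaptive maximum likelihood estimators of a location parameter. *Ann. Statist.* **3** 267–284.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* **102** 14150–14154.
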